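\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\Endo}{\mathrm{End}_0}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fU}{\mathfrak U}
\newcommand{\MS}{\mathcal{M}S_C(n,L)}
\newcommand{\MO}{\mathcal{M}O_C(n,L)}
\newcommand{\Ct}{C^{(2)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\title[Simplicity of tangent bundles by degeneration]{Simplicity of tangent
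bundles on moduli of symplectic and orthogonal bundles, by degeneration of
Higgs fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14D20, 14D23, 14H60}
\keywords{symplectic bundle, orthogonal bundle, Higgs field, simple vector bundle}

\begin{document}

\begin{abstract}
Choe, Hitching and Hong \cite{CHH24} deduced from the geometry of Hecke curves
that the moduli spaces of symplectic and orthogonal bundles over a curve have
simple tangent bundles. We give a short proof which uses no minimal rational
curves and works in every genus $g\ge2$. An endomorphism of the cotangent
bundle acts on the Higgs fields of all bundles, stable or not, and a
degeneration to a split bundle shows that every Higgs field is an eigenvector.
A separate short argument recovers their embedding theorem, with improved genus
bounds.
\end{abstract}

\maketitle

\section{Introduction}

Fix a smooth complex projective curve $C$ of genus $g\ge2$ and a line bundle
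$L$ on it. Let $\M$ be the moduli space $\MS$ of semistable $L$-valued
symplectic bundles of rank $n\ge4$, or any component of the moduli space $\MO$
of semistable $L$-valued orthogonal bundles of rank $n\ge5$. Write $\M^\circ$
for its smooth locus.

Choe, Hitching and Hong \cite[\S4.3]{CHH24} proved that $T(\M^\circ)$ is
simple, meaning that its only endomorphisms are the scalars, for $g\ge4$ in the
symplectic case and $g\ge5$ in the orthogonal case. They start from the Hecke
curves constructed and shown to be minimal in \cite{CCL22}. They prove that
these curves are smooth and avoid the singular locus, compute their tangent
directions, and apply Hwang's criterion \cite[Theorem 2]{H01} on varieties of
minimal rational tangents. More recently, Wang and Wen \cite{WW26} obtained for
$g\ge3$ the stronger property of slope stability, for moduli of principal
bundles with almost simple derived group. Their proof also uses Hecke curves,
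together with a generic vanishing theorem and estimates from representation
theory.

Our aim is a direct proof that $T(\M^\circ)$ is simple for all $g\ge2$
(Theorem \ref{main}). A cotangent vector at $W$ is a Higgs field $\phi$ on $W$.
Given an endomorphism $A$ of the cotangent bundle, we show the following:
\begin{itemize}
\item By Hartogs' theorem, $A$ acts on the Higgs fields of every family of
bundles, semistable or not (\S3).
\item Restricted to an isotropic subbundle of rank one (symplectic case) or two
(orthogonal case), $A\phi$ is a constant multiple of $\phi$ (\S\S4.1--4.2).
\item Such a subbundle can be prescribed at two points of $C$, so $A\phi$ is
itself a multiple of $\phi$ (\S4.3).
\end{itemize}
Besides the basic properties of the moduli spaces, the remaining tools are
Riemann--Roch, Serre duality and Tsen's theorem. No bundle in the argument has
to be generic. In \S5, which is not needed for simplicity, we also reprove the
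embedding theorem of \cite[\S5]{CHH24}.

The idea of detecting a scalar through a large supply of eigenvectors is the one
behind Hwang's criterion. The individual devices below are also known. Passage
from the stable locus to the whole stack by a codimension estimate is standard
(see \cite{F93, BH12, FT13}). The degeneration in \S4.1 is Ramanathan's
degeneration to a Levi subgroup \cite{R96}, with the Higgs field rescaled as in
Simpson's work \cite{S92}. The obstruction in \S4.2 comes from the deformation
theory of Higgs bundles \cite{BR94}. What we add is the observation that
together they determine $A$.

The reader should keep in mind that the split bundles in \S4 are usually
unstable, and that the dimension of their space of Higgs fields jumps. Thus $A$
must be extended as an endomorphism of a sheaf which is not locally free. For
this we need codimension three in \S3, rather than the customary two.

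\section{Preliminary results}

We fix notation which treats both cases at once, and recall some standard facts.

\begin{notation}
For a vector bundle or vector space $F$, put
\[
\begin{array}{lll}
k=1, & S(F)=\Sym^2F & \text{in the symplectic case } (n\ge4),\\[2pt]
k=2, & S(F)=\wedge^2F & \text{in the orthogonal case } (n\ge5).
\end{array}
\]
In both cases $S(F)$ has rank one when $F$ has rank $k$.
\end{notation}

\subsection{Moduli and Higgs fields}\label{moduli}
Let $W$ be a symplectic or orthogonal bundle of rank $n$, with form
$b\colon W\otimes W\to L$. Its slope is $\mu(W)=\frac12\deg L$. The bundle
$\ad W$ of skew-adjoint endomorphisms is self-dual under the trace form, and
$X\mapsto b(X\cdot,\cdot)$ identifies it with $S(W^*)\otimes L$. A \emph{Higgs
field} is a section $\phi$ of $\ad W\otimes K_C$. If $E$ is a subbundle of $W$
or a subspace of a fiber, we write $\phi_E$ for the restriction of the form
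$b(\phi\,\cdot,\cdot)$ to $E$.

The bundles $(W,b)$ and their isometries form a smooth algebraic stack, of
dimension $-\chi(\ad W)$. Let $\fM$ be the connected component whose semistable
part has moduli space $\M$. The variety $\M$ is normal and projective. Let $\cW$
be the universal bundle, let $p\colon C\times\fM\to\fM$ be the projection, and
put
\[
\cT=R^1p_*\ad\cW .
\]
Let $\fU\subset\fM$ be the open substack where $W$ is stable as a vector bundle.
The only isometries of such a $W$ are $\pm1$. Hence $\fU\to\M$ is \'etale, its
image is open in $\M^\circ$, and $T(\M^\circ)$ pulls back to $\cT|_\fU$. See
\cite{R96, F93, BH12} for this background.

\subsection{Isotropic subbundles}

\begin{lemma}\label{isotropic}
Let $W\in\fM$.
\begin{enumerate}
\item If a Higgs field $\phi$ is nonzero at $x\in C$, then $\phi_\Lambda\ne0$
for some isotropic subspace $\Lambda\subset W_x$ of dimension $k$.
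\item Let $x\ne y$, and let $\Lambda\subset W_x$ and $\Lambda'\subset W_y$ be
isotropic of dimension $k$. Then there is an isotropic subbundle $E\subset W$
with $E_x=\Lambda$ and $E_y=\Lambda'$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the symplectic case every line is isotropic. So (1) holds by polarization.
For (2), take the line subbundle generated by a rational section with suitable
values at $x$ and $y$.

Now let $W$ be orthogonal. The skew forms vanishing on all isotropic planes make
up a proper $\mathrm{SO}(W_x)$-submodule of $\wedge^2W_x^*$. The latter is
irreducible for $n\ge5$, which gives (1).

By Tsen's theorem, a quadratic form in at least three variables over $\CC(C)$
has a nontrivial zero. As $n\ge5$, we can split off two hyperbolic planes from
the generic fiber of $W$. So $W$ has an isotropic subbundle $E'$ of rank two.
Since $\mathrm{SO}_n$ is transitive on isotropic planes for $n\ge5$, some even
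products of reflections carry $E'_x$ to $\Lambda$ and $E'_y$ to $\Lambda'$.
Inserting squares of reflections, we may assume that both have $m$ factors.
Choose rational sections $w_1,\dots,w_m$ of $W$ whose values at $x$ and $y$ are
the vectors defining these reflections. The product $\sigma$ of the reflections
in the $w_i$ is an isometry of $W$ over an open set containing $x$ and $y$. Take
for $E$ the subbundle of $W$ extending $\sigma(E')$.
\end{proof}

\section{Extension of endomorphisms}

Here we extend an endomorphism of $T^*(\M^\circ)$ to all of $\fM$. The dichotomy
which opens the next proof goes back to Ramanan \cite{R81}.

\begin{lemma}\label{codim}
The complement of $\fU$ in $\fM$ has codimension at least three.
\end{lemma}

\begin{proof}
A bundle $W\notin\fU$ has a stable subbundle $F$ of rank $m$, with $0<m<n$ and
$\mu(F)\ge\frac12\deg L$. Since $\mu(F)\ge\mu(F^*\otimes L)$, the map
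$F\to F^*\otimes L$ induced by $b$ is either an isomorphism or zero. Let
$\mathfrak p\subset\ad W$ be the subbundle preserving $F$, and put
$Q=\ad W/\mathfrak p$.

In the first case $W=F\oplus F^\perp$, and $Q=\Hom(F,F^\perp)$ has degree zero
and rank $m(n-m)\ge3$. In the second case $F$ is isotropic, and we have
\[
0\to\Hom(F,F^\perp/F)\to Q\to S(F^*)\otimes L\to0 .
\]
As $F^\perp/F$ carries a nondegenerate $L$-valued form, both outer terms have
degree $\le0$. Moreover $\rk Q=m(n-2m)+\rk S(F)\ge3$, as one sees separately
for $m=1$, $m=2$ and $m\ge3$.

The pairs $(W,F)$ of either kind have deformation space $H^1(\mathfrak p)$ and
infinitesimal automorphisms $H^0(\mathfrak p)$. So they form a stack of
dimension $-\chi(\mathfrak p)$, representable over $\fM$. The images of its
countably many components cover $\fM\setminus\fU$, and each has codimension at
least
\[
\chi(\mathfrak p)-\chi(\ad W)=(g-1)\rk Q-\deg Q\ \ge\ 3 . \qedhere
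\]
\end{proof}

\begin{proposition}\label{extension}
Let $A$ be an endomorphism of $T^*(\M^\circ)$. For every family $W_R$ of bundles
in $\fM$ over $C_R=C\times\Spec R$, there is an $R$-linear endomorphism of
\[
H^0(C_R,\ad W_R\otimes K_C),
\]
again denoted by $A$. These endomorphisms commute with isometries and with
pullback along ring homomorphisms $R\to R'$, and they agree with the given $A$
at the points of $\fU$.
\end{proposition}

\begin{proof}
Let $B\to\fM$ be a smooth affine chart, and let $Z\subset B$ be the preimage of
$\fM\setminus\fU$. On $B$, the direct images of $\ad\cW$ are the kernel and
cokernel of a map of vector bundles $F^0\to F^1$. The kernel is torsion free and
vanishes off $Z$, so we have an exact sequence
\[
0\to F^0\to F^1\to\cT|_B\to0 .
\]
As $B$ is smooth and $Z$ has codimension at least three, the local cohomology
sheaves $\mathcal H^i_Z(F^0)$ and $\mathcal H^i_Z(F^1)$ vanish for $i\le2$.
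Hence $\mathcal H^0_Z(\cT|_B)=\mathcal H^1_Z(\cT|_B)=0$. This says that
$\cT=j_*(\cT|_\fU)$, where $j\colon\fU\to\fM$ is the inclusion. So the transpose
of $A$, which acts on $\cT|_\fU$, extends to an endomorphism of $\cT$.

Being a top direct image, $\cT$ commutes with arbitrary base change. We thus get
compatible endomorphisms of all the modules $H^1(C_R,\ad W_R)$. Now transpose
again, using the relative Serre duality isomorphism
\[
H^0(C_R,\ad W_R\otimes K_C)\cong\Hom_R\bigl(H^1(C_R,\ad W_R),R\bigr),
\]
which is natural in $R$ and in $W_R$.
\end{proof}

\section{Degeneration of Higgs fields}

In \S\S4.1--4.2 we fix $A$ as in Proposition \ref{extension}, a bundle
$W\in\fM$, and an isotropic subbundle $E\subset W$ of rank $k$. The graded
bundle
\[
W_0=E\oplus(E^\perp/E)\oplus(W/E^\perp),\qquad W/E^\perp\cong E^*\otimes L,
\]
inherits a nondegenerate form. We write its endomorphisms as $3\times3$ block
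matrices. The lower left block of $\ad W_0$ is the \emph{line} bundle
\[
N=S(E^*)\otimes L\ \subset\ \Hom(E,W/E^\perp),
\]
and the trace form identifies the upper right block with $N^*$. If $\phi$ is a
Higgs field on $W$, then $\phi_E\in H^0(N\otimes K_C)$ can therefore be viewed
as a Higgs field on $W_0$.

\subsection{Passage to the graded bundle}

\begin{proposition}\label{graded}
We have $W_0\in\fM$, and $A(\phi_E)=(A\phi)_E$ for every Higgs field $\phi$ on
$W$.
\end{proposition}

\begin{proof}
Over each member of an affine cover $\{U_i\}$ of $C$, choose an isotropic
complement to $E^\perp$. This gives isometries $W|_{U_i}\cong W_0|_{U_i}$ whose
transition matrices $g_{ij}$ are block upper triangular, with identity blocks on
the diagonal. Let $\phi_i$ be the local matrices of $\phi$, and let $\lambda_t$
be the isometry $\diag(t,1,t^{-1})$ of $W_0$. The matrices
\[
\lambda_t\,g_{ij}\,\lambda_t^{-1}\qquad\text{and}\qquad
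t^2\lambda_t\,\phi_i\,\lambda_t^{-1}
\]
are polynomial in $t$. They define a family $\widetilde W$ over $\CC[t]$ with a
Higgs field $\widetilde\phi$. At $t=0$ the first matrix is the identity, and
only the lower left block of the second survives. So the special fiber is
$(W_0,\phi_E)$. Over $\CC[t,t^{-1}]$, the isometry $\lambda_t$ identifies
$\widetilde W$ with the constant family $W$, and $\widetilde\phi$ with
$t^2\phi$. In particular the whole family lies in $\fM$.

Apply the same construction to $A\phi$. Since $A(t^2\phi)=t^2A\phi$, the Higgs
fields $A\widetilde\phi$ and $\widetilde{A\phi}$ agree for $t\ne0$. Hence they
agree at $t=0$.
\end{proof}

\subsection{First order deformations}

\begin{proposition}\label{proportional}
For every Higgs field $\phi$ on $W$, we have $(A\phi)_E\in\CC\cdot\phi_E$.
\end{proposition}

\begin{proof}
In dual frames of $E$ and $E^*\otimes L$, local sections $u$ of $N^*$ and
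$\theta$ of $N$ are $1\times1$ matrices or skew $2\times2$ matrices. In either
case they commute and their product is scalar. So in $\ad W_0$ we have
\begin{equation}\label{bracket}
[u,\theta]=\tfrac1k\tr(u\theta)\,h,\qquad\text{where } h=\diag(1,0,-1).
\end{equation}

Given a class $v=(v_{ij})\in H^1(N^*)$, let $W_v$ be the deformation of $W_0$
over $\CC[\varepsilon]/(\varepsilon^2)$ with transition matrices
$1+\varepsilon v_{ij}$. A Higgs field $\theta\in H^0(N\otimes K_C)$ has local
lifts $\theta+\varepsilon\eta_i$, and these glue exactly when
$\eta_i-\eta_j=[v_{ij},\theta]$. So $\theta$ extends to $W_v$ if and only if
$[v,\theta]=0$ in $H^1(\ad W_0\otimes K_C)$. Since $\tr(h^2)\neq0$, the line
bundle $\cO_C\cdot h$ is a direct summand of $\ad W_0$. Hence (\ref{bracket})
gives
\[
\theta\text{ extends to }W_v\iff\langle v,\theta\rangle=0,
\]
where $\langle\ ,\ \rangle\colon H^1(N^*)\times H^0(N\otimes K_C)\to H^1(K_C)$
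is the Serre pairing.

If $\phi_E$ extends to $W_v$, then applying $A$ to an extension shows that
$A(\phi_E)=(A\phi)_E$ extends too. Thus $\langle v,\phi_E\rangle=0$ implies
$\langle v,(A\phi)_E\rangle=0$. As the pairing is perfect, $(A\phi)_E$ is a
multiple of $\phi_E$.
\end{proof}

\subsection{Simplicity of the tangent bundles}

\begin{theorem}\label{main}
Let $g\ge2$, and let $\M$ be $\MS$ with $n\ge4$, or any component of $\MO$ with
$n\ge5$. Then every endomorphism of $T(\M^\circ)$ is a constant multiple of the
identity.
\end{theorem}

\begin{proof}
Let $A$ be the transpose of the endomorphism. Take $W\in\fU$ and a nonzero Higgs
field $\phi$ on $W$. By Lemma \ref{isotropic}\,(1), there are a point $x$ and an
isotropic $k$-dimensional $\Lambda\subset W_x$ with $\phi_\Lambda\ne0$. Since
$S(\Lambda^*)$ is a line, we can choose $c\in\CC$ such that
$\psi=A\phi-c\phi$ satisfies $\psi_\Lambda=0$.

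Let $y\neq x$, and let $\Lambda'\subset W_y$ be isotropic of dimension $k$. Join
$\Lambda$ to $\Lambda'$ by a subbundle $E$ as in Lemma \ref{isotropic}\,(2). By
Proposition \ref{proportional}, $\psi_E$ is a constant multiple of $\phi_E$. It
vanishes at $x$ while $\phi_E$ does not, so $\psi_E=0$. In particular
$\psi_{\Lambda'}=0$. As $y$ and $\Lambda'$ were arbitrary, Lemma
\ref{isotropic}\,(1) gives $\psi=0$.

Thus every nonzero vector of $T^*_W\M$ is an eigenvector of $A$, and $A$ is
scalar at $W$. The image of $\fU$ is dense in $\M^\circ$, so
$A=f\cdot\mathrm{Id}$ for the regular function $f=\tr(A)/\dim\M$ on $\M^\circ$.
Since $\M$ is normal and projective, $f$ is constant.
\end{proof}

\section{The embedding theorem}

This section is independent of \S\S3--4. In \cite[\S5]{CHH24}, the biregularity
of the tangent map of Hecke curves is deduced from the fact that
\[
\Psi_W\colon\PP(\Endo W)\dashrightarrow\PP H^0(C,K_C\otimes\Endo W)^*
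\]
is an embedding for general $W$, where $\Endo W$ is the bundle of traceless
endomorphisms. We adopt the conventions used there: $\ell=\deg L$ is $0$ or $1$,
and orthogonal bundles of rank $2r$ have determinant $L^r$. In odd rank, a twist
by a line bundle lets us assume that $L=\det W=\cO_C$.

\begin{theorem}\label{embedding}
Suppose $g\ge5+\ell$ in the symplectic case, and $g\ge7$ in the orthogonal case.
Then $\Psi_W$ is an embedding for general $W\in\M$.
\end{theorem}

The reduction to (\ref{vanishing}) below is due to Hwang and Ramanan
\cite{HR04}, and both parameter counts are modeled on those of
\cite[\S5]{CHH24}. We replace the successive extensions used there by one
deformation of a sum of line bundles. Such sums are also the starting point for
the vanishing theorem in \cite[\S3]{WW26}.

\begin{proof}
Let $\Ct$ be the variety of effective divisors of degree two. By Serre duality,
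$\Psi_W$ is an embedding provided that
\begin{equation}\label{vanishing}
H^0\bigl((\Endo W)(D)\bigr)=0\quad\text{for all }D\in\Ct .
\end{equation}
This condition is open because $\Ct$ is complete, so we need only find one
$W\in\fM$ satisfying it.

Put $r=\lfloor n/2\rfloor$, and consider $W_0=\bigoplus_i\xi_i$ with its natural
form. Here $\xi_1,\dots,\xi_r$ are general line bundles,
$\xi_{-i}=\xi_i^*\otimes L$, and there is a further summand $\xi_0=\cO_C$ if $n$
is odd. We take $\xi_1,\dots,\xi_r$ of degree zero, except that in the
orthogonal case we allow $\deg\xi_1\in\{0,1\}$. The two parities reach every
component under consideration (see \cite[\S2]{CCH21}), so we may assume
$W_0\in\fM$.

For $i\ne j$, the line bundle $\xi_{ij}=\Hom(\xi_j,\xi_i)$ is general of some
degree $d$. We have $d\le\ell$ in the symplectic case and $d\le2$ in the
orthogonal case, so $d+4<g$. The line bundles $\cO_C(D_1-D)$ with $D\in\Ct$ and
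$D_1$ effective of degree $d+2$ depend on at most $d+4$ parameters. Hence
\begin{equation}\label{offdiag}
H^0(\xi_{ij}(D))=0\quad\text{for all }i\ne j\text{ and all }D\in\Ct .
\end{equation}

Let $v\in H^1(\ad W_0)$ be general, with matrix entries
$v_{ij}\in H^1(\xi_{ij})$. For $i\ne\pm j$, the pair $(v_{ij},v_{ji})$ is
general in $H^1(\xi_{ij}\oplus\xi_{ji})$, which has dimension $2g-2\ge8$. On
this space, multiplication by a nonzero $s\in H^0(\cO_C(D))$ has a kernel of
dimension at most $4$, which depends only on the divisor of $s$. These kernels
sweep out a locus of dimension at most $6$. Therefore
\begin{equation}\label{general}
(sv_{ij},sv_{ji})\ne0\quad\text{for all }i\ne\pm j,\ D\in\Ct
\text{ and }0\ne s\in H^0(\cO_C(D)).
\end{equation}

Represent $v$ by a $(0,1)$-form with values in $\ad W_0$, and let $W_t\in\fM$ be
given by the operator $\bar\partial+tv$. We claim that $W_t$ satisfies
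(\ref{vanishing}) for small $t\ne0$. If not, there are nonzero $t_m\to0$,
divisors $D_m\to D$ in $\Ct$, and nonzero smooth sections $\alpha_m$ of
$(\Endo W_0)(D_m)$ such that
\begin{equation}\label{dbar}
\bar\partial\alpha_m=-t_m[v,\alpha_m].
\end{equation}
Identify the $C^\infty$ bundles underlying $\cO_C(D_m)$ by trivializing the
universal family near $D$, and scale $\alpha_m$ to have $L^2$-norm one. By the
elliptic estimate, a subsequence converges to a nonzero
$\alpha\in H^0((\Endo W_0)(D))$. By (\ref{offdiag}), $\alpha=\diag(s_i)$ with
$s_i\in H^0(\cO_C(D))$.

Let $i\ne j$. By (\ref{dbar}), the class of $[v,\alpha_m]_{ij}$ in
$H^1(\xi_{ij}(D_m))$ is zero. By (\ref{offdiag}), these cohomology groups form a
vector bundle over $\Ct$, so we may pass to the limit:
\[
(s_j-s_i)v_{ij}=[v,\alpha]_{ij}=0\quad\text{in }H^1(\xi_{ij}(D)).
\]
Now (\ref{general}) gives $s_i=s_j$ whenever $i\ne\pm j$. As $n\ge4$, all the
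$s_i$ are equal. But $\alpha$ is traceless and nonzero, a contradiction.
\end{proof}

\begin{remark}
(1) Theorem \ref{main} contains the simplicity theorem of \cite{CHH24}, and adds
the genera $2,3$ in the symplectic case and $2,3,4$ in the orthogonal case. Its
proof does not yield the slope stability established in \cite{WW26} for $g\ge3$.

(2) The bounds for Theorem \ref{embedding} in \cite{CHH24} are $g\ge5+2\ell$ in
the symplectic case. In the orthogonal case they range from $g\ge7$ to $g\ge14$,
according to the rank.
\end{remark}

\end{document}
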